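\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\def\reals{{\mathbb{R}}}
\def\ints{{\mathbb{Z}}}
\def\bfa{{\mathbf{a}}}\def\bfb{{\mathbf{b}}}\def\bfc{{\mathbf{c}}}
\def\bfe{{\mathbf{e}}}\def\bff{{\mathbf{f}}}\def\bfg{{\mathbf{g}}}
\def\bfk{{\mathbf{k}}}\def\bfp{{\mathbf{p}}}\def\bfs{{\mathbf{s}}}
\def\bft{{\mathbf{t}}}\def\bfu{{\mathbf{u}}}\def\bfv{{\mathbf{v}}}
\def\bfw{{\mathbf{w}}}\def\bfx{{\mathbf{x}}}\def\bfy{{\mathbf{y}}}
\def\bfz{{\mathbf{z}}}\def\bfZero{{\mathbf{0}}}
\def\bfA{{\mathbf{A}}}\def\bfB{{\mathbf{B}}}\def\bfF{{\mathbf{F}}}
\def\bfG{{\mathbf{G}}}\def\bfH{{\mathbf{H}}}\def\bfI{{\mathbf{I}}}
\def\bfQ{{\mathbf{Q}}}\def\bfT{{\mathbf{T}}}\def\bfW{{\mathbf{W}}}
\def\bfX{{\mathbf{X}}}\def\bfY{{\mathbf{Y}}}
\def\Bset{\mathcal{B}}\def\Dset{\mathcal{D}}\def\Eset{\mathcal{E}}
\def\Kset{\mathcal{K}}\def\Pset{\mathcal{P}}\def\Sset{\mathcal{S}}
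\def\Zset{\mathcal{Z}}
\def\tr{^{\mathsf T}}
\def\pml{P_{\mathrm{ML}}}
\def\nt{n_{\mathrm T}}\def\nr{n_{\mathrm R}}
\def\tail{\bar{\Phi}}
\def\clip{\mathrm{clip}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{LR-aided decoding can be exactly ML, at constant cost per codeword, for all lattice codes over QAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once the channel has been preprocessed, lattice reduction (LR) aided MMSE decoding spends a bounded number of operations on each codeword. It is known to match maximum likelihood (ML) decoding in diversity order, under a continuity assumption. We prove that, in fixed dimension, the same order of cost per codeword suffices for the ML decision itself. For every lattice space-time code over QAM or any other polyhedral constellation, preprocessing that is polynomial in the rate allows exact ML decoding in a number of operations bounded independently of the rate, the SNR, the channel and the received signal. For general convex shaping, including spherical shaping, one reduced basis and $O(\log(1/\epsilon))$ operations per codeword give at most $1+\epsilon$ times the ML error probability. Both results hold at every SNR and on every channel realization, and neither requires approximate universality.
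\end{abstract}

\section{Introduction}

A lattice space-time (ST) code is easy to encode at any rate, but the usual ways of decoding it optimally become more expensive as the constellation grows. Lattice reduction (LR) aided receivers avoid this growth. They process the channel matrix once and then spend a bounded number of operations on each codeword. We ask how much error probability must be given up for this saving, relative to maximum likelihood (ML) decoding. The numbers of antennas and the block length are fixed throughout, while the rate, the SNR $\rho$ and the channel are arbitrary.

\subsection{Related work}

On the performance side, the usual benchmark is the diversity multiplexing tradeoff (DMT) \cite{ZT}. El Gamal, Caire and Damen \cite{ECD} attained it with random lattice codes and MMSE lattice decoding. Jald\'en and Elia \cite{JE09} proved that approximately universal \cite{TV} lattice codes attain it under regularized lattice decoding, and also under the LR-aided MMSE decoder of \cite{YW,WBK}. In \cite{JE10} they showed that these decoders have the ML diversity for every lattice design whose ML diversity curve is right continuous, at complexity $O(\log\rho)$.

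Equal diversity still permits an unbounded ratio of error probabilities. Singh, Elia and Jald\'en \cite{SEJ} obtained a ratio tending to one as $\rho\to\infty$, at complexity $\rho^{o(1)}$, but their reference is the exact regularized lattice decoder and not the ML decoder. Ordentlich and Erez \cite{OE} came within a constant gap of capacity by combining perfect codes, outer codes and integer forcing. Pan, Ma and Jald\'en \cite{PMJ} improved the regularized decoder by adapting its penalty through Lagrange multipliers.

On the complexity side, sphere decoders generally need a positive power of $\rho$ to approach ML performance \cite{JE12}. A cost independent of the constellation size is classical for orthogonal designs (see \cite{ALK}), whereas the orthogonality relations behind fast decodable codes leave a power of the constellation size at full rate \cite{BMS}. The regime of growing dimension, studied for instance in \cite{Pap}, is a different problem.

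The closest algorithmic work is in integer programming. Lenstra's method \cite{Len} extends to convex problems \cite{GLS,KP,CGM}, so exact ML decoding in time polynomial in the rate follows from known results. Eisenbrand \cite{Eis} solves integer linear programs of fixed size with a number of operations linear in the encoding length, by moving the objective until the truncated polytope has bounded lattice width. Kannan \cite{Kan} and Eisenbrand and Shmonin \cite{ES} precompute polynomially many thin directions which serve all right-hand sides of a linear system. We use both ideas. The running times in these works grow with the input length.

\subsection{Contributions of present work}

We strengthen the conclusions of \cite{JE09,JE10,SEJ} in two ways.

For every convex constellation, Theorem~\ref{th:near} gives a regularized LR-aided decoder whose error probability is at most $1+\epsilon$ times that of ML \emph{on every channel}. Its preprocessing has the same order as LLL reduction of the MMSE matrix, and it uses $O(\log(1/\epsilon))$ operations per codeword.

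For QAM and all other polyhedral constellations, Theorem~\ref{th:exact} removes the loss entirely. After preprocessing that is polynomial in the rate, the \emph{exact} ML decision takes $O(1)$ operations in the worst case. The new step is to read a thin direction from a table, using only the binary exponents of the slacks and multipliers of the continuous problem.

The decoders of \cite{JE09} must be modified for such statements to hold, since without continuity they can lose diversity (Proposition~\ref{pr:loss}). For spherical constellations we obtain exact ML at constant average cost whenever the diversity is positive (Corollary~\ref{co:average}), but not at constant worst-case cost. Proposition~\ref{pr:disc} shows that the latter would give modular inverses in a bounded number of operations.

Our constants grow very quickly with the dimension, and we make no claim of practicality. Some such growth is expected, as closest point search is NP-hard even with preprocessing \cite{Mic}.

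\section{System model and space-time coding}\label{sec:model}

Consider the $\nt\times\nr$ quasi-static channel $\bfY=\bfH\bfX+\bfW$ over $T$ channel uses. The noise is white Gaussian and the receiver knows $\bfH$. A lattice ST code has $\mathrm{vec}(\bfX)=\theta\bfG\bfs$, where $\bfs$ is an integer data vector and $\theta$ sets the power. Separating real and imaginary parts and scaling gives
\begin{equation}\label{eq:model}
\bfy=\bfF\bfs+\bfw,\qquad \bfF\in\reals^{m\times n},\quad \bfw\sim\mathcal N(\bfZero,\bfI).
\end{equation}
Nothing is assumed about $\bfF$. In particular it may be singular, and $m<n$ is allowed.

\subsection{Constellations}

The vector $\bfs$ is independent of $\bfF$ and $\bfw$, and uniform on a nonempty set $\Sset=\Kset\cap\ints^n$. Here $\Kset$ is compact and convex, and
\begin{equation}\label{eq:round}
\Bset(\bfc,M/\gamma)\subseteq\Kset\subseteq\Bset(\bfc,M),
\end{equation}
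where $\Bset$ denotes a Euclidean ball, $M\ge2$, and $\gamma\geq1$ is fixed. After an integer translation, $\bfc\in[0,1)^n$. This covers the spherical and cubic constellations of \cite{JE09} and the lattice designs of \cite{JE10}. At rate $R$ and multiplexing gain $r$ we have $\log M=O(1+R)$ and $M=\rho^{rT/n+o(1)}$.

We assume that $O(1)$ operations decide whether $\bfz\in\Kset$ and, if not, return $\bfg$ with $\bfg\tr(\bfx-\bfz)<0$ for all $\bfx\in\Kset$. This is true of balls, and of polytopes with a fixed number of facets.

In the latter case we call $\Sset$ \emph{polyhedral}, and take it to be given as
\begin{equation}\label{eq:poly}
\Sset=\{\bfs\in\ints^n \mid \bfA\bfs\le\bfb\},\quad \bfA\in\ints^{p\times n},\ \bfb\in\ints^p,
\end{equation}
with $p$ fixed, entries of size $M^{O(1)}$, and $\{\bfx \mid \bfA\bfx\le\bfb\}$ of diameter $O(M)$.\footnote{Such a description always exists. Add the facets of an integer bounding box. Each facet of $\Kset$ splits the integer points of the box into two classes. The linear system in $(\bfa,b)$ which requires $\bfa\bfx\le b$ on one class and $\bfa\bfx\ge b+1$ on the other is feasible and has integer coefficients $O(M)$. Cramer's rule and clearing of denominators give an integer solution of size $M^{O(1)}$.} For square QAM, $\bfA$ consists of $\bfI$ and $-\bfI$.

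\subsection{Error probability and complexity}

An ML decision is a minimizer over $\Sset$ of
$$q(\bfx)\triangleq\|\bfy-\bfF\bfx\|^2 .$$
Its error probability given $\bfF$ is denoted $\pml(\bfF)$, and does not depend on how ties are broken.

An \emph{operation} is a real addition, subtraction, multiplication, division, square root or comparison, a memory access, a rounding $\lfloor x\rfloor$, or the reading of a binary exponent $\lfloor\log_2x\rfloor$. \emph{Preprocessing} is work done before $\bfy$ is known. It is shared by all codewords that see the same channel. All implied constants depend only on $m,n,\gamma$ and $p$.

The following lemma is a genie-aided bound in the manner of \cite{For}; cf.\ also \cite[Lemma 1]{JE10}. We write $\tail$ for the standard Gaussian tail function. The three lemmas of this section are proved in the appendix.

\vspace{3pt}
\begin{lemma}\label{lm:ml}
Let $C_0=n\gamma(1+\sqrt n)$. For every $\bfF$ and every nonzero $\bfu\in\ints^n$,
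$$\pml(\bfF)\ge2\big(1-C_0\|\bfu\|/M\big)\,\tail\big(\|\bfF\bfu\|/2\big).$$
\end{lemma}

\subsection{Reduced bases}

For a positive definite $\bfQ\in\reals^{d\times d}$, $1\le d\le n$, put $\|\bfu\|_\bfQ^2=\bfu\tr\bfQ\bfu$. Let $\lambda(\bfQ)$ be the least $\bfQ$-norm of a nonzero integer vector. A unimodular matrix $\bfT=[\bft_1,\dots,\bft_d]$ is \emph{$\bfQ$-reduced} if its columns are LLL reduced \cite{LLL} in this norm. We collect some standard properties in the form needed later.

\vspace{3pt}
\begin{lemma}\label{lm:lll}
Let $\bfT$ be $\bfQ$-reduced and let $C_1=8n2^{n/2}$.

(a) We have $\|\bft_1\|_\bfQ\le2^{(d-1)/2}\lambda(\bfQ)$. The entries of $\bfT$ and $\bfT^{-1}$ have size at most $(2\,\mathrm{cond}\,\bfQ)^{O(1)}$.

(b) If $a\bfQ\preceq\bfQ'\preceq a\chi\bfQ$ for some $a>0$, then a $\bfQ'$-reduced basis is obtained from $\bfT$ in $O(1+\log\chi)$ operations.

(c) In $O(1)$ operations one can certify one of the following.
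\begin{itemize}
\item[(i)] $\det\bfQ\le1$, and for every $\bfx\in\reals^d$ a point $\bfz\in\ints^d$ with $\|\bfz-\bfx\|_\bfQ\le1/(8d)$ can be found in $O(1)$ operations.
\item[(ii)] The last row $\bfv$ of $\bfT^{-1}$ satisfies $|\bfv\bfu|\le C_1\|\bfu\|_\bfQ$ for all $\bfu\in\reals^d$.
\end{itemize}
\end{lemma}
\vspace{3pt}

The next lemma is Lenstra's branching \cite{Len} combined with shallow ellipsoid cuts \cite{GLS}, much as in \cite{CGM}. We prove it because we need the operation count in terms of $\lambda(\bfQ)$.

\vspace{3pt}
\begin{lemma}\label{lm:search}
Let $\Eset=\{\bfx\in\reals^n \mid \|\bfx-\bfx_0\|_\bfQ\le1\}$, and let a $\bfQ$-reduced basis be given. There is a search which stops after $O(1+\log^+(1/\lambda(\bfQ)))$ operations and returns either a point of $\Sset$ or nothing. If $\Sset\cap\Eset\ne\emptyset$, it returns a point $\hat\bfs\in\Sset$ with $q(\hat\bfs)\le\min_{\Sset\cap\Eset}q$.
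\end{lemma}
\vspace{3pt}

Taking $\Eset=\Bset(\bfc,M)$ and $\bfT=\bfI$ gives the ML decision in $O(\log M)$ operations without preprocessing. This already matches the total complexity order in \cite{JE10}. The rest of the paper removes the factor $\log M$ from the cost per codeword.

\section{Regularized lattice decoding}\label{sec:reg}

The decoders of \cite{JE09} start from the linear estimate
$$\hat\bfx=(\bfF\tr\bfF+\alpha\bfI)^{-1}\bfF\tr\bfy,$$
where $\alpha$ is of order $M^{-2}$. The regularized lattice decoder returns the integer vector closest to $\hat\bfx$ in the norm of $\bfF\tr\bfF+\alpha\bfI$. The LR-aided MMSE decoder rounds the coordinates of $\hat\bfx$ in a basis reduced for that norm. Neither checks the constellation boundary, and this can cost diversity.

\vspace{3pt}
\begin{proposition}\label{pr:loss}
On the $2\times1$ i.i.d.\ Rayleigh channel, let
$$\bfX=\theta\,\mathrm{diag}(s_1+3s_2,\;3s_1+s_2),\qquad \theta^2=\rho/5,$$
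where $s_1,s_2\in\ints[i]$ and $|s_1|^2+|s_2|^2\le1$. The ML diversity is $2$. For every fixed $\alpha>0$, both decoders above have diversity at most $1$.
\end{proposition}
\vspace{3pt}

\noindent\emph{Proof:} A nonzero Gaussian integer vector which makes a diagonal entry vanish has squared norm at least $10$. Differences of data vectors have norm at most $2$. All codeword differences thus have full rank, and the ML diversity is $2$ \cite{TSC}.

The event $\theta|h_1|\ge1$, $1\le\theta|h_2|\le2$ has probability of order $\rho^{-1}$. On this event $\bfF$ is invertible with $\|\bfF^{-1}\|=O(1)$, and the real form $\bfu$ of $(3,-1)$ has $\|\bfF\bfu\|=O(1)$. Hence $\bfe=\bfF\bfu+\alpha(\bfF\tr)^{-1}\bfu$ has norm $O(1)$.

Adding $\bfe$ to $\bfy$ adds $\bfu$ to $\hat\bfx$, and therefore to either decision (ties have probability zero). So the set $\Dset$ of noise vectors giving a correct decision is disjoint from $\Dset+\bfe$, up to a null set. A Gaussian change of measure and the Cauchy--Schwarz inequality give
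$$\mathrm P(\Dset)^2\le e^{\|\bfe\|^2}\mathrm P(\Dset+\bfe)\le e^{\|\bfe\|^2}\big(1-\mathrm P(\Dset)\big).$$
The conditional error probability $1-\mathrm P(\Dset)$ is therefore bounded away from zero. \hfill$\square$

\vspace{3pt}
Thus the continuity hypothesis of \cite{JE10} cannot be dropped, and a vanishing gap to regularized lattice decoding need not be a bounded gap to ML. We make two changes. The regularization is matched to the minimum distance of the received constellation, and rounding is replaced by the search of Lemma~\ref{lm:search}.

\vspace{3pt}
\begin{theorem}\label{th:near}
Let $\Sset$ be any constellation as in \eqref{eq:round}, and let $0<\epsilon\le1/2$. There is a decoder which uses $O(\log(M+M\|\bfF\|))$ preprocessing operations, stores one reduced basis, and uses $O(\log(1/\epsilon))$ operations for every $\bfy$. Its error probability satisfies
\begin{equation}\label{eq:near}
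P_e(\bfF)\le(1+\epsilon)\pml(\bfF)\quad\text{for every }\bfF.
\end{equation}
\end{theorem}
\vspace{3pt}

\noindent\emph{Proof:} Put $c_0=2^{-(n+1)/2}/(2C_0)$. If $M\le1/c_0$, Lemma~\ref{lm:search} gives the ML decision in $O(1)$ operations. Assume then that $M>1/c_0$.

\emph{Preprocessing.} For $\Delta\ge1$ let
$$\bfQ_\Delta=\Delta^{-2}\bfF\tr\bfF+M^{-2}\bfI .$$
Start with $\Delta$ equal to the least power of two that is at least $\max(1,M\|\bfF\|_{\mathrm F})$, and compute a $\bfQ_\Delta$-reduced basis. Write $\beta=\|\bft_1\|_{\bfQ_\Delta}$ for the current basis. As long as $\Delta>1$ and $\beta\le c_0$, halve $\Delta$ and reduce again.

Initially $M^{-2}\bfI\preceq\bfQ_\Delta\preceq2M^{-2}\bfI$, and always $\bfQ_\Delta\preceq\bfQ_{\Delta/2}\preceq4\bfQ_\Delta$. By Lemma~\ref{lm:lll}(b) each reduction costs $O(1)$, which gives the stated total. The same inequalities show that $\lambda(\bfQ_\Delta)\le2c_0$ at the start and after every halving. By Lemma~\ref{lm:lll}(a), the final values satisfy
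\begin{equation}\label{eq:stop}
\beta\le\frac1{2C_0},\qquad\text{and}\qquad \Delta=1\ \text{ or }\ \beta>c_0 .
\end{equation}
Since $\|\bft_1\|\le\beta M$ and $\|\bfF\bft_1\|\le\beta\Delta$, Lemma~\ref{lm:ml} gives
\begin{equation}\label{eq:lower}
\pml(\bfF)\ge2(1-C_0\beta)\,\tail(\beta\Delta/2).
\end{equation}

\emph{The case $\beta\le\epsilon c_0$.} Here $\Delta=1$ by \eqref{eq:stop}. As $2\tail(\beta/2)\ge1-\beta$, we obtain
$$\pml(\bfF)\ge1-2C_0\beta\ge1-\epsilon/2\ge(1+\epsilon)^{-1}.$$
The decoder declares an error, and \eqref{eq:near} holds.

\emph{The case $\beta>\epsilon c_0$.} For $x\ge0$, integrating the Gaussian density over $[x,x+1]$ shows that $\tail(x)\ge e^{-x^2}/7$. Thus \eqref{eq:stop} and \eqref{eq:lower} give
$$\pml(\bfF)\ge\tail(\Delta/2)\ge e^{-\Delta^2/4}/7.$$
Let $\tau^2=1+4\ln(7\cdot2^{m/2}/\epsilon)$. From $\mathrm E\,e^{\|\bfw\|^2/4}=2^{m/2}$ and $\Delta\ge1$ it follows that
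\begin{equation}\label{eq:noise}
\mathrm P(\|\bfw\|>\tau\Delta)\le2^{m/2}e^{-\tau^2\Delta^2/4}\le\epsilon\,\pml(\bfF).
\end{equation}

The decoder computes the real minimizer $\bfx_0$ of
$$f(\bfx)=\frac{q(\bfx)}{\Delta^{2}}+\frac{\|\bfx-\bfc\|^2}{M^{2}}=\|\bfx-\bfx_0\|^2_{\bfQ_\Delta}+f(\bfx_0).$$
It then applies Lemma~\ref{lm:search} to
$$\Eset=\{\bfx \mid \|\bfx-\bfx_0\|_{\bfQ_\Delta}^2\le\tau^2+1\}.$$
The stored basis is reduced for the form $\bfQ_\Delta/(\tau^2+1)$, whose shortest vector has length at least $2^{-n/2}\epsilon c_0/\sqrt{\tau^2+1}$. The search therefore costs $O(\log(1/\epsilon))$.

Since $f(\bfx_0)\ge0$, every $\bfx\in\Sset$ with $q(\bfx)\le\tau^2\Delta^2$ lies in $\Eset$. If $\|\bfw\|\le\tau\Delta$, this includes all ML decisions, so the search returns an ML decision. Hence $P_e(\bfF)\le\pml(\bfF)+\mathrm P(\|\bfw\|>\tau\Delta)$, and \eqref{eq:noise} completes the proof. \hfill$\square$

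\vspace{3pt}
The bound \eqref{eq:near} may be averaged over any fading distribution. With $\epsilon=1/2$ it gives the ML diversity of every lattice code at every multiplexing gain, and in particular DMT optimality for approximately universal codes. Letting $\epsilon$ tend slowly to zero gives a vanishing gap to ML, at a cost per codeword that grows as slowly as we please. Moreover, the decoder can recognize when it has succeeded.

\vspace{3pt}
\begin{corollary}\label{co:average}
With the same preprocessing, an exact ML decision can always be computed in $O(\log M)$ operations, and in $O(1)$ operations except with probability at most $\frac32\pml(\bfF)$. If $M\le\rho^{O(1)}$ and the ML diversity is positive, the average cost per codeword is $O(1)$ as $\rho\to\infty$.
\end{corollary}
\vspace{3pt}

\noindent\emph{Proof:} Take $\epsilon=1/2$. If the search returns $\hat\bfs$ with $q(\hat\bfs)\le\tau^2\Delta^2$, then all ML decisions lie in $\Eset$, and $\hat\bfs$ is one of them. Otherwise, and also when $\beta\le\epsilon c_0$, apply Lemma~\ref{lm:search} to $\Bset(\bfc,M)$. This happens with probability $1\le\frac32\pml(\bfF)$ in the first case of the preceding proof, and with probability at most $\frac12\pml(\bfF)$ in the second. The average cost is $O(1+\mathrm E[\pml(\bfF)]\log M)$. \hfill$\square$

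\section{Lattice reduction aided ML decoding}\label{sec:exact}

Corollary~\ref{co:average} is slow on bad channels and for large noise. There the region that must be searched is cut by the constellation boundary in a way that depends on $\bfy$, so one reduced basis does not suit every $\bfy$. For a polyhedral constellation, however, only $(\log M)^{O(1)}$ shapes need to be distinguished. We reduce a basis for each of them in advance.

\vspace{3pt}
\begin{theorem}\label{th:exact}
Let $\Sset$ be polyhedral. Every $\bfF\in\reals^{m\times n}$ can be preprocessed in $(\log M)^{O(1)}$ operations so that, for every $\bfy\in\reals^m$, an exact ML decision is computed in $O(1)$ operations. Both bounds are uniform in $\bfF$ and $\bfy$.
\end{theorem}
\vspace{3pt}

\noindent\emph{Proof:} We prove a more general statement by induction on $d\le n$. Let $D\ge2$, let $\bfA\in\ints^{p\times d}$ have entries of size at most $D$, and let $\bfF$ have $d$ columns and at most $m$ rows. A \emph{query} is a pair $(\bfb,\bfy)$, with $\bfb\in\ints^p$, such that
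$$\Pset=\{\bfx\in\reals^d \mid \bfA\bfx\le\bfb\}$$
is empty or has $\ell_\infty$-diameter at most $D$. The claim is that, after $(\log D)^{O(1)}$ operations on $(\bfA,\bfF,D)$, a further $O(1)$ operations per query find a minimizer of $q$ on $\Pset\cap\ints^d$ or report that this set is empty. By \eqref{eq:poly}, the theorem is the case $d=n$, $D=M^{O(1)}$.

The case $d=0$ is trivial, so let $d\ge1$. If $\bfF=\bfZero$, every feasible point is optimal, and we may replace $\bfF$ by any nonzero matrix. Zero rows only add a constant to $q$, and we delete them. Write the remaining rows of $\bfF$ as $\nu_j\bff_j$, with $\nu_j>0$ and $\|\bff_j\|_\infty=1$. Write the rows of $\bfA$ as $\bfa_i$.

\emph{Step 1: the table.} Let $L=(d+1)\lceil\log_2(2D)\rceil$. Consider all integer vectors $\bfk=(k_i,k_i',k_j'')_{i,j}\in[-L,L]^N$, where $N\le2p+m$. Let $\Zset(\bfk)$ be the polytope of all $\bfu$ with
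\begin{equation}\label{eq:Z}
\|\bfu\|_\infty\le D,\quad -2^{k_i'}\le\bfa_i\bfu\le2^{k_i},\quad|\bff_j\bfu|\le2^{k_j''}
\end{equation}
for all $i$ and $j$. It contains the cube $\|\bfu\|_\infty\le2^{-L}/(dD)$.

Among its $O(1)$ vertices choose $\bfz_0,\dots,\bfz_d$ spanning a simplex of largest volume. Let $\bfB$ have columns $\bfz_l-\bfz_0$, and put $\bfQ=(\bfB\bfB\tr)^{-1}$. By maximality and Cramer's rule, the map $\bfu\mapsto\bfB^{-1}(\bfu-\bfz_0)$ sends $\Zset(\bfk)$ into $[-1,1]^d$. The image contains the standard simplex, and hence $[0,1/d]^d$. So $\Zset(\bfk)$ contains a $\bfQ$-ball of radius $1/(2d)$. Since $\bfZero\in\Zset(\bfk)$, also $\|\bfu\|_\bfQ\le2\sqrt d$ on $\Zset(\bfk)$. Comparison with the inner and outer cubes gives $\mathrm{cond}\,\bfQ=D^{O(1)}$.

By Lemma~\ref{lm:lll}(a) and (b), $O(\log D)$ operations give a $\bfQ$-reduced $\bfT$, and the entries of $\bfT$ and $\bfT^{-1}$ have size $D^{O(1)}$. Apply Lemma~\ref{lm:lll}(c). In case (i) label $\bfk$ \emph{thick}. Every translate of $\Zset(\bfk)$ then contains an integer point. In case (ii) label $\bfk$ \emph{thin} and store $\bfT$. The last row $\bfv$ of $\bfT^{-1}$ then satisfies
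\begin{equation}\label{eq:thin}
|\bfv\bfu|\le2\sqrt n\,C_1\quad\text{for all }\bfu\in\Zset(\bfk).
\end{equation}

If $\bfk$ is thick, the integer translates of $\Zset(\bfk)$ cover $\reals^d$, so its volume is at least $1$. If some $k_j''=-L$, its volume is at most $2^{1-L}(2D)^{d-1}<1$. Hence
\begin{equation}\label{eq:floor}
k_j''=-L\text{ for some }j\quad\Longrightarrow\quad\bfk\text{ is thin}.
\end{equation}

For every $\bfk$ and every $\bfg\in\{0,1,2\}^N$, store a pointer to the first thick vector among $\bfk,\bfk+\bfg,\bfk+2\bfg,\dots$, if there is one in $[-L,L]^N$.

Finally, for every thin $\bfk$ write $\bfT=[\bfT',\bft_d]$, and preprocess $(\bfA\bfT',\bfF\bfT',D')$ in dimension $d-1$. Here $D'=D^{O(1)}$ bounds both the entries of $\bfA\bfT'$ and $D$ times the $\ell_\infty$ operator norm of $\bfT^{-1}$. There are $O(L^N)$ vectors $\bfk$, so by induction the total cost is $(\log D)^{O(1)}$.

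\emph{Step 2: the continuous problem.} Given a query, find $\bfx^*$ and multipliers $\mu_i$ satisfying the Karush--Kuhn--Tucker conditions
\begin{gather*}
\nabla q(\bfx^*)+\textstyle\sum_i\mu_i\bfa_i\tr=\bfZero,\\
\mu_i\ge0,\qquad\sigma_i\triangleq b_i-\bfa_i\bfx^*\ge0,\qquad\mu_i\sigma_i=0 .
\end{gather*}
As $\Pset$ is compact and its constraints are linear, a solution exists exactly when $\Pset\ne\emptyset$. Once we choose which of $\mu_i,\sigma_i$ vanishes for each $i$, the conditions form a linear system of bounded size. Fourier--Motzkin elimination on these $2^p$ systems finds a solution, or shows that $\Pset=\emptyset$, in $O(1)$ operations.

Write $\bfu=\bfx-\bfx^*$ from now on. Expanding $q$ about $\bfx^*$ gives
\begin{equation}\label{eq:excess}
\phi(\bfx)\triangleq q(\bfx)-q(\bfx^*)=\sum_j\nu_j^2(\bff_j\bfu)^2+\sum_i\mu_i(b_i-\bfa_i\bfx).
\end{equation}
Every term is nonnegative on $\Pset$. Also, $b_i-\bfa_i\bfx=-\bfa_i\bfu$ whenever $\mu_i>0$.

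\emph{Step 3: a path through the table.} Let $\clip$ denote truncation to $[-L,L]$. For $\ell\in\ints$ define $\bfk(\ell)$ by
\begin{align*}
k_i&=\clip\big(\lfloor\log_2\sigma_i\rfloor\big),\\
k_i'&=\clip\big(2\ell+\lfloor\log_2(1/\mu_i)\rfloor\big),\\
k_j''&=\clip\big(\ell+\lfloor\log_2(1/\nu_j)\rfloor\big),
\end{align*}
with $k_i=-L$ if $\sigma_i=0$, and $k_i'=L$ if $\mu_i=0$. Each exponent $k$ represents a bound $\omega\in[0,\infty]$, namely $\sigma_i$, $4^\ell/\mu_i$ or $2^\ell/\nu_j$, in the sense that
\begin{equation}\label{eq:clip}
\tfrac12\min(\omega,2^L)\le2^k\le\max(\omega,2^{-L}).
\end{equation}
The path has two properties.
\begin{itemize}
\item[(A)] If $\bfx\in\Pset$ and $\phi(\bfx)\le\eta4^\ell$ with $\eta\ge1$, then $\bfu\in2\eta\,\Zset(\bfk(\ell))$.
\item[(B)] If $\bfk(\ell)$ is thick, then some $\bfx\in\Pset\cap\ints^d$ has $\phi(\bfx)\le(p+m)4^\ell$.
\end{itemize}

To prove (A), note that $\|\bfu\|_\infty\le D$. Thus $|\bfa_i\bfu|$ and $|\bff_j\bfu|$ are at most $dD^2\le2^L$. Feasibility gives $\bfa_i\bfu\le\sigma_i$. By \eqref{eq:excess}, $-\bfa_i\bfu\le\eta4^\ell/\mu_i$ and $|\bff_j\bfu|\le\eta2^\ell/\nu_j$. Now use the left inequality of \eqref{eq:clip}.

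To prove (B), take an integer point $\bfx\in\bfx^*+\Zset(\bfk(\ell))$. By \eqref{eq:clip},
$$\bfa_i\bfx\le b_i-\sigma_i+\max(\sigma_i,2^{-L})<b_i+1.$$
Since $\bfa_i\bfx$ and $b_i$ are integers, $\bfx\in\Pset$. If $\mu_i>0$, the integer $b_i-\bfa_i\bfx$ is at most $\max(4^\ell/\mu_i,2^{-L})$, and hence at most $4^\ell/\mu_i$. By \eqref{eq:floor} we have $k_j''>-L$, so $|\bff_j\bfu|\le2^\ell/\nu_j$. Each term of \eqref{eq:excess} is therefore at most $4^\ell$.

\emph{Step 4: finding a thin direction.} Every coordinate of $\bfk(\ell)$ is a clipped affine function of $\ell$. Take the floors and ceilings of the real points where a nonconstant coordinate enters or leaves $(-L,L)$, and sort them as $\ell_1<\dots<\ell_J$. Here $J\le4N$. The path is constant for $\ell\le\ell_1$ and for $\ell\ge\ell_J$. On the integers between consecutive $\ell_h$ it is affine, with slope in $\{0,1,2\}^N$.

Look up the labels of these $J$ points. By \eqref{eq:floor}, $\bfk(\ell_1)$ is thin. If $\bfk(\ell_J)$ is thin, put $\bfk=\bfk(\ell_J)$. Property (A), for large $\ell$, then gives $\Pset-\bfx^*\subseteq2\Zset(\bfk)$.

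Otherwise some thin $\bfk(\ell_h)$ is followed by a thick $\bfk(\ell_{h+1})$. The pointer stored for $\bfk(\ell_h)$ and the slope of this piece yields an $\ell$ such that $\bfk=\bfk(\ell)$ is thin and $\bfk(\ell+1)$ is thick. By (B), every integer minimizer $\bfx$ has $\phi(\bfx)\le4(p+m)4^\ell$. By (A), it lies in $\bfx^*+8(p+m)\Zset(\bfk)$.

In both cases $O(1)$ operations have found a thin $\bfk$ such that, by \eqref{eq:thin}, every integer minimizer $\bfx$ satisfies
\begin{equation}\label{eq:branch}
|\bfv\bfx-\bfv\bfx^*|\le16(p+m)\sqrt n\,C_1 .
\end{equation}

\emph{Step 5: recursion.} By \eqref{eq:branch}, the integer $z=\bfv\bfx$ has $O(1)$ possible values. The integer points with $\bfv\bfx=z$ are $\bfx=\bfT'\bfx'+z\bft_d$, $\bfx'\in\ints^{d-1}$. Minimizing over them is the query
$$(\bfb-z\bfA\bft_d,\ \bfy-z\bfF\bft_d)$$
to the structure stored for $\bfk$. Its polytope is empty or has diameter at most $D'$. By induction each such query costs $O(1)$. We return the best answer, or report that there is none. \hfill$\square$

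\vspace{3pt}
The bound does not rely on arithmetic with very long numbers. A query takes no square roots, and it uses only $\bfy$, the entries of $\bfF$, and their combinations with stored integers of size $M^{O(1)}$. If the inputs are $B$-bit rationals, every number in a query has $O(B+\log M)$ bits. The theorem also covers unions of boundedly many polyhedral constellations, such as cross QAM, by decoding each part.

The proof uses the fact that the boundary has boundedly many normal directions. The next result, proved in the appendix, shows an obstacle to extending it to spheres, even on a scalar complex channel without fading.

\vspace{3pt}
\begin{proposition}\label{pr:disc}
Let $n=2$, $\bfF=\bfI$ and $\Kset=\Bset(\bfZero,M)$. Let $\bfa\in\ints^2$ have coprime entries and $\|\bfa\|\le M^{1/3}/100$. Then two ML decisions and $O(1)$ further operations give $\bfx\in\ints^2$ with $\bfa\tr\bfx=1$.
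\end{proposition}
\vspace{3pt}

The channel here does not depend on $\bfa$. A spherical version of Theorem~\ref{th:exact} would thus replace the extended Euclidean algorithm by $O(1)$ operations and a table of polylogarithmic size. We know of no such method on numbers of $O(\log M)$ bits, although we do not prove that none exists.

\section{Conclusion}

In fixed dimension, a bounded cost per codeword requires no loss in error probability for lattice codes over polyhedral constellations. For general convex constellations it requires at most a factor $1+\epsilon$, for any fixed $\epsilon>0$. Both statements hold channel by channel, so they need no assumption on the code lattice, the fading or the ML diversity curve. It remains open whether the preprocessing in Theorem~\ref{th:exact} can be made linear in the rate.

\appendix

\noindent\emph{Proof of Lemma~\ref{lm:ml}:} Reveal the coset $\bfs+\ints\bfu$ to the receiver. This cannot increase the optimal error probability. By convexity the coset meets $\Sset$ in $J$ consecutive points, for some $J$. These form a PAM constellation with spacing $\|\bfF\bfu\|$ and error probability $2(1-1/J)\tail(\|\bfF\bfu\|/2)$. Averaging over cosets gives $\pml(\bfF)\ge2\psi\,\tail(\|\bfF\bfu\|/2)$, where $\psi$ is the fraction of $\bfs\in\Sset$ with $\bfs+\bfu\in\Sset$.

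Put $a=\gamma(\|\bfu\|+\sqrt n/2)/M$ and $a'=\gamma\sqrt n/(2M)$. As $\|\bfu\|\ge1$, we have $n(a+a')\le C_0\|\bfu\|/M$, and we may assume that this is less than $1$. For $t\geq 0$ let $\Kset_t=\bfc+t(\Kset-\bfc)$. By \eqref{eq:round} and convexity, $\Kset_t+\Bset(\bfZero,t'M/\gamma)\subseteq\Kset_{t+t'}$. So the unit cubes centered on $\Sset$ lie in $\Kset_{1+a'}$. Likewise, every point of $\Kset_{1-a}$ rounds to some $\bfs$ with $\bfs,\bfs+\bfu\in\Sset$. Comparing volumes,
$$\psi\ge\Big(\frac{1-a}{1+a'}\Big)^n\ge1-n(a+a')\ge1-\frac{C_0\|\bfu\|}M,$$
as required. \hfill$\square$

\vspace{5pt}
\noindent\emph{Proof of Lemma~\ref{lm:lll}:} Let $r_i$ be the Gram--Schmidt lengths of the basis and $\lambda_i$ the successive minima of $\ints^d$, both in the $\bfQ$-norm. By \cite[Section 1]{LLL}, $r_i^2\le2r_{i+1}^2$ and $\|\bft_i\|_\bfQ\le2^{(d-1)/2}\lambda_i$.

(a) The first claim is the case $i=1$. Since $\lambda_d^2\le\|\bfQ\|$, we have $\|\bft_i\|^2\le2^{d-1}\mathrm{cond}\,\bfQ$. Cramer's rule then bounds $\bfT^{-1}$.

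(b) We may scale so that $a=1$. Run the LLL algorithm for $\bfQ'$, starting from $\bfT$. Its potential is the product over $i$ of the Gram determinants of the first $i$ basis vectors. Each swap multiplies the potential by at most $3/4$, and size reduction leaves it unchanged. Let $\Pi=\prod_i\prod_{j\le i}\lambda_j^2$. By Hadamard's inequality the initial potential is $O(\chi^{d^2}\Pi)$. Minkowski's second theorem, applied to the sublattice spanned by the first $i$ vectors, and $\bfQ'\succeq\bfQ$ show that every basis has potential $\Omega(\Pi)$. Hence there are $O(1+\log\chi)$ swaps, with $O(1)$ operations between them.

(c) Suppose that $r_d\le1/C_1$. Then all $r_i\le1$, so $\det\bfQ=\prod r_i^2\le1$. Babai's nearest plane procedure \cite{Bab} finds an integer point within distance $\frac12(\sum r_i^2)^{1/2}\le2^{d/2}r_d\le1/(8d)$ of any target. This is (i). If $r_d>1/C_1$, then (ii) follows from $\|\bfu\|_\bfQ\ge r_d|\bfv\bfu|$. \hfill$\square$

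\vspace{5pt}
\noindent\emph{Proof of Lemma~\ref{lm:search}:} We allow the search to be restricted to a translate of a sublattice of rank $d$, identified affinely with $\ints^d$, and use induction on $d$. The convex function $q$, the set $\Kset$ and its separating vectors are pulled back to $\reals^d$. For $d=0$ we test the single point.

The search records points of $\Sset$ and finally returns the best one. Call a point of $\Sset$ \emph{live} if it lies in the initial ellipsoid and is strictly better than every recorded point. We keep all live points in the current ellipsoid $\Eset$, and repeatedly apply Lemma~\ref{lm:lll}(c).

In case (i), find an integer $\bfz$ with $\|\bfz-\bfx_0\|_\bfQ\le\delta\triangleq1/(8d)$. If $\bfz\notin\Kset$, let $\bfg$ be a separating vector. Otherwise record $\bfz$ and let $\bfg=\nabla q(\bfz)$. All live points satisfy $\bfg\tr(\bfx-\bfz)<0$, so we stop if $\bfg=\bfZero$.

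If $\bfg\ne\bfZero$, take $\bfQ$-orthonormal coordinates $\xi$ centered at $\bfx_0$, with $\xi_1$ a positive multiple of $\bfg\tr(\bfx-\bfx_0)$. Live points have $\|\xi\|\le1$ and $\xi_1\le\delta$. With $\zeta=1/(2d)$, they therefore satisfy $\|\xi\|^2+\zeta(\xi_1+1)(\xi_1-\delta)\le1$. Completing the square gives
$$(1+\zeta)\Big(\xi_1+\frac{\zeta(1-\delta)}{2(1+\zeta)}\Big)^2+\sum_{i>1}\xi_i^2\le1+\frac1{8d^2}.$$
This is the new ellipsoid. Its form $\bfQ'$ satisfies $\frac12\bfQ\preceq\bfQ'\preceq2\bfQ$ and
$$\frac{\det\bfQ'}{\det\bfQ}=\frac{1+1/(2d)}{(1+1/(8d^2))^d}\ge e^{1/(5d)} .$$
By Lemma~\ref{lm:lll}(b), the basis is updated in $O(1)$ operations.

In case (ii), $\bfv\bfx$ takes at most $2C_1+1$ integer values on $\Eset$. Each value defines a translate of the lattice spanned by $\bft_1,\dots,\bft_{d-1}$. This basis is reduced for the restriction of $\bfQ$, whose shortest vector has length at least $\lambda(\bfQ)$. The slice of $\Eset$ lies in the unit ball of the restricted form about the $\bfQ$-orthogonal projection of $\bfx_0$. Search each of these balls by induction, record the answers, and stop. No live point remains.

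Let $\lambda$ be the initial value of $\lambda(\bfQ)$. Initially $\det\bfQ=\Omega(\lambda^{2d})$ by Minkowski's first theorem, and case (i) requires $\det\bfQ\le1$. So case (i) occurs $J=O(1+\log^+(1/\lambda))$ times. After these rounds $\lambda(\bfQ)\ge2^{-J/2}\lambda$. Each of the $O(1)$ recursive calls thus also costs $O(1+\log^+(1/\lambda))$. \hfill$\square$

\vspace{5pt}
\noindent\emph{Proof of Proposition~\ref{pr:disc}:} Put $h=\|\bfa\|$, and let $k$ be $\lfloor Mh\rfloor-1$ or $\lfloor Mh\rfloor-2$. Let $\bfe$ be a unit vector orthogonal to $\bfa$. Put $\bfp=k\bfa/h^2+\ell\bfe$, with $\ell>0$ chosen so that $\|\bfp\|=M$. Then
$$M/h\le\ell^2=(Mh-k)(Mh+k)/h^2\le6M/h,$$
and in particular $\ell\ge1000h$. We show that every ML decision $\hat\bfs$ for $\bfy=2\bfp$ has $\bfa\tr\hat\bfs=k$. The difference of the decisions for the two values of $k$ is then the required vector.

For $\bfx\in\Kset$ let $\delta(\bfx)=\bfp\tr(\bfp-\bfx)$. Then $\|\bfp-\bfx\|^2\le2\delta(\bfx)$ and
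$$q(\bfx)=M^2+2\delta(\bfx)+\|\bfp-\bfx\|^2 .$$
The integer points of the line $\bfa\tr\bfx=k$ are spaced $h$ apart. One of them lies in $\Kset$ within distance $h$ of $\bfp$, and it has $\delta\le\ell h$. Hence $q(\hat\bfs)\le M^2+4\ell h$. It follows that $0\le\delta(\hat\bfs)\le2\ell h$ and $\|\bfp-\hat\bfs\|^2\le2\ell h$. Now
$$\delta(\hat\bfs)=\frac k{h^2}\,(k-\bfa\tr\hat\bfs)+\ell\,\bfe\tr(\bfp-\hat\bfs),$$
and $h^2/k\le2h/M\le12/\ell^2$. Therefore
$$|k-\bfa\tr\hat\bfs|\le24h/\ell+12\sqrt{2h/\ell}<1.$$
The left side is an integer, so it is zero. \hfill$\square$

\end{document}
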